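# Single-linkage cost profiles from truncated Prim searches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng, Sohler and Xu showed that the single-linkage cost profile of a graph with average degree $d$ and weights in $\{1,\dots,W\}$ can be approximated to relative $\ell_1$ error $\varepsilon$ in time $\tilde O(d\sqrt W/\varepsilon^3)$. We give a short, self-contained proof. The algorithm runs truncated Prim searches from random vertices and outputs the profile of the weights they return. The analysis is one second-moment calculation. It also improves the running time to $\tilde O(d\sqrt W/\varepsilon^2)$, which matches their lower bound up to logarithmic factors. The same argument gives $\tilde O(dW/\varepsilon^2)$ for similarity graphs.

## 1. Introduction

Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices, average degree $d$, and edge weights in $\{1,\dots,W\}$. Let $w_1\le\dots\le w_{n-1}$ be the weights of a minimum spanning tree (MST). The *single-linkage cost profile* and the *total cost* are

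$$
\mathrm{cost}_k=\sum_{i=1}^{n-k}w_i\quad(1\le k\le n),
\qquad
\mathrm{cost}(G)=\sum_{k=1}^n\mathrm{cost}_k .
$$

We assume $W\ge2$, since otherwise $\mathrm{cost}_k=n-k$.

We use the adjacency-list model of [PSX]. The algorithm knows $n$ and $W$ and can scan the list of any vertex from its beginning. Reading one entry (a neighbor, the edge weight, and a possibly null pointer to the next entry) is one query and takes constant time.

### Previous results

The main theorem of Peng, Sohler and Xu [PSX] assumes $\sqrt W\le n$. In expected time

$$O\!\left(d\sqrt W\,\varepsilon^{-3}\log^4(Wd/\varepsilon)\right)$$

it builds a succinct representation of estimates $\widehat{\mathrm{cost}}_k$ that satisfy $\sum_k|\widehat{\mathrm{cost}}_k-\mathrm{cost}_k|\le\varepsilon\,\mathrm{cost}(G)$ with probability at least $3/4$. They also show that estimating $\mathrm{cost}(G)$ requires $\Omega(d\sqrt W/\varepsilon^2)$ queries when $W^{1/4}/\sqrt{40n}<\varepsilon<1/2$. I know of no other proof of the upper bound and no improvement of it.

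Their proof (Sections 3–6 of [PSX]) estimates the number of components of each threshold subgraph separately and amplifies each estimate by medians. It cannot afford to do this at all $W$ thresholds, and the estimates need not be monotone. It therefore develops a binary search for noisy sequences, verifies that a geometric-and-arithmetic grid is compatible with the noise, and carries the error to the profile through several case analyses.

### The result

Put $L=2+\varepsilon^{-1}\log W$.

**Theorem 1.** Let $0<\varepsilon<1$. There is an algorithm that, in expectation, makes $O(Q)$ queries and takes $O(Q\log L)$ time, where

$$Q=\frac{d\sqrt W}{\varepsilon^2}\log\frac W\varepsilon .$$

It outputs a sketch of $O(L)$ numbers, from which any $\widehat{\mathrm{cost}}_k$ can be computed in $O(\log L)$ time and $\sum_k\widehat{\mathrm{cost}}_k$ in $O(L)$ time. With probability at least $3/4$, both of the following hold:

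$$
\sum_{k=1}^n\bigl|\widehat{\mathrm{cost}}_k-\mathrm{cost}_k\bigr|\le\varepsilon\,\mathrm{cost}(G), \tag{A}
$$

$$
\bigl|\widehat{\mathrm{cost}}_k-\mathrm{cost}_k\bigr|\le\varepsilon\bigl(\mathrm{cost}_k+kW+n\sqrt W\bigr)\quad\text{for all }k. \tag{B}
$$

Guarantee (A) is that of the main theorem of [PSX], and it implies their $(1\pm\varepsilon)$-approximation of $\mathrm{cost}(G)$. Guarantee (B), the sketch size and the evaluation time match their supplementary guarantees. The running time is smaller by a factor of $1/\varepsilon$ and some logarithms, and the query bound is within one logarithm of their lower bound. We need neither the assumption $\sqrt W\le n$ nor the value of $d$.

### What is borrowed and what is new

Chazelle, Rubinfeld and Trevisan [CRT] introduced the use of threshold subgraphs for sublinear MST estimation, and the counting of components by degree-to-volume ratios. Czumaj and Sohler [CS] stop a search after $X$ steps, where $\Pr[X\ge x]=1/x$; see also [BKM]. Our search budgets are a stratified form of that rule. Patlin and van den Brand [PB] observed that stopping Prim's algorithm at a random time and returning its heaviest edge samples an MST edge. They used this to estimate the MST weight.

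The new point is that the empirical profile of only $O(\sqrt W/\varepsilon^2)$ such samples already satisfies (A). One Prim search serves all thresholds at once, so there is no search over thresholds. The errors are added in expectation, so there is no amplification and no union bound over thresholds. The proof below uses no result from the papers just cited.

## 2. The algorithm

The following subroutine takes a vertex $v$ and a budget $B\ge\deg(v)$.

> **Prim$(v,B)$.** Start with $S=\{v\}$ and repeat:
>
> 1. Read the adjacency list of the vertex most recently added to $S$.
> 2. Select a lightest edge leaving $S$, breaking ties arbitrarily, and add its other endpoint to $S$.
>
> Stop when $S=V$, or when reading another entry would bring the number of entries read above $B$. Return the largest weight of a selected edge.

Write $x_+=\max\{x,0\}$, and set

$$\delta=\varepsilon/300,\qquad r=\bigl\lceil\sqrt W/\delta^2\bigr\rceil,\qquad h=n/r .$$

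> **Estimator.** For $i=1,\dots,r$, choose an independent uniform vertex $v_i$ and let
> $$Y_i=\mathrm{Prim}\bigl(v_i,\ r\deg(v_i)/i\bigr).$$
> These samples define
> $$\hat c_j=h\cdot\#\{i:Y_i>j\},\qquad \widehat{\mathrm{cost}}_k=\sum_{j\ge0}(\hat c_j-k)_+ .$$

By (1) below, this amounts to pretending that the MST has $h$ edges of weight $Y_i$ for each $i$. The values $\hat c_j$ are never listed one by one; Step 4 explains what is stored.

Sample $i$ uses $\deg(v_i)$ queries to find the degree and at most $r\deg(v_i)/i$ queries for the search. The expected number of queries is therefore at most

$$\sum_{i=1}^r d\,(1+r/i)=O(dr\log r)=O(Q).$$

## 3. Proof of Theorem 1

For an integer $j\ge0$, let $G_j$ be the graph on $V$ formed by the edges of weight at most $j$, and let $c_j$ be its number of components. Let $M=w_{n-1}\le W$. Then $c_0=n$, $c_j\ge2$ for $j<M$, and $c_j=1$ for $j\ge M$.

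By Kruskal's algorithm, exactly $n-c_j$ MST edges have weight at most $j$. Hence exactly $(c_j-k)_+$ of the $n-k$ lightest MST edges have weight greater than $j$. Summing over $j$, and then over $k$, gives

$$
\mathrm{cost}_k=\sum_{j<M}(c_j-k)_+,
\qquad
\mathrm{cost}(G)=\sum_{j<M}\binom{c_j}{2}\ge\frac14\sum_{j<M}c_j^2 . \tag{1}
$$

Equivalent identities appear in [PSX].

### Step 1. One search serves every threshold

For $C\subseteq V$ let $\mathrm{vol}(C)=\sum_{u\in C}\deg(u)$, with degrees taken in $G$.

**Lemma 2.** We always have $\mathrm{Prim}(v,B)\le M$. If $j<M$ and $C$ is the component of $v$ in $G_j$, then

$$\mathrm{Prim}(v,B)>j\iff \mathrm{vol}(C)\le B .$$

*Proof.* Take any $j\ge0$, let $C$ be the component of $v$ in $G_j$, and consider the search without a budget. While $S\subsetneq C$, some edge of weight at most $j$ leaves $S$. So the selected edge has weight at most $j$, and its new endpoint lies in $C$. For $j=M$ we have $C=V$, which proves the first claim.

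For $j<M$, the search reaches $S=C\ne V$, and every edge leaving $C$ is heavier than $j$. Thus the first edge heavier than $j$ is selected after exactly $\mathrm{vol}(C)$ entries have been read. The budgeted search selects it if and only if $\mathrm{vol}(C)\le B$. ∎

In particular $\hat c_j=0$ for $j\ge M$, so only thresholds $j<M$ contribute to $\widehat{\mathrm{cost}}_k$.

### Step 2. The error at one threshold

Let $e_j=|\hat c_j-c_j|$.

**Lemma 3.** For $j<M$ we have $c_j-h\le\mathbb E\,\hat c_j\le c_j$ and $\mathbb E\,e_j^2\le h(c_j+h)$.

*Proof.* Let $x_v=\deg(v)/\mathrm{vol}(C_v)\in(0,1]$, where $C_v$ is the component of $v$ in $G_j$. These numbers sum to $1$ on each component, so $\sum_vx_v=c_j$. By Lemma 2, $Y_i>j$ if and only if $i\le r x_{v_i}$. Therefore

$$
\mathbb E\,\hat c_j=\frac hn\sum_{v\in V}\#\{1\le i\le r: i\le rx_v\}
=\frac1r\sum_{v\in V}\lfloor rx_v\rfloor\in[c_j-h,\;c_j].
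$$

Since $\hat c_j$ is $h$ times a sum of independent indicators, $\operatorname{Var}\hat c_j\le h\,\mathbb E\,\hat c_j\le hc_j$. Adding the squared bias, which is at most $h^2$, finishes the proof. ∎

### Step 3. Adding the errors

Put $a_j=c_j+n/\sqrt W$. Since $h\le\delta^2n/\sqrt W$, we have $h\le\delta^2a_j$ and $c_j+h\le a_j$. Lemma 3 and the Cauchy–Schwarz inequality give

$$
\mathbb E\,e_j^2\le\delta^2a_j^2,\qquad \mathbb E\,e_j\le\delta a_j . \tag{2}
$$

Using $M\le W$, then $n=c_0$, and then (1),

$$
\sum_{j<M}a_j^2\le2\sum_{j<M}c_j^2+2n^2\le4\sum_{j<M}c_j^2\le16\,\mathrm{cost}(G). \tag{3}
$$

The terms $(\hat c_j-k)_+$ and $(c_j-k)_+$ differ by at most $e_j$, and both vanish for $k>c_j+e_j$. So (1), (2) and (3) yield

$$
\mathbb E\sum_{k=1}^n\bigl|\widehat{\mathrm{cost}}_k-\mathrm{cost}_k\bigr|
\le\sum_{j<M}\mathbb E\bigl[e_j(c_j+e_j)\bigr]
\le2\delta\sum_{j<M}a_j^2
\le32\delta\,\mathrm{cost}(G).
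$$

By Markov's inequality, with probability at least $7/8$, (A) holds with $256\delta$ in place of $\varepsilon$.

Markov's inequality and (2) also give $\sum_{j<M}e_j\le8\delta\sum_{j<M}a_j$ with probability at least $7/8$. On this event, since $c_j\le(c_j-k)_++k$, every $k$ satisfies

$$
\bigl|\widehat{\mathrm{cost}}_k-\mathrm{cost}_k\bigr|\le\sum_{j<M}e_j\le8\delta\bigl(\mathrm{cost}_k+kW+n\sqrt W\bigr).
$$

So (A) and (B) hold together with probability at least $3/4$.

### Step 4. Sketch size and running time

**Rounding.** To make the sketch small, run the estimator on rounded weights. Whenever a weight $w$ is read, replace it by

$$w'=\bigl\lceil(1+\delta)^{\lfloor\log_{1+\delta}w\rfloor}\bigr\rceil .$$

This is an integer in $[(1-\delta)w,\,w]$. It takes $O(L)$ possible values and can be found in $O(\log L)$ time by binary search in a precomputed table.

Rounding is monotone, so an MST remains an MST. Hence each $\mathrm{cost}_k$ can only decrease, and by at most $\delta\,\mathrm{cost}_k$. Apply Step 3 to the rounded graph and use the triangle inequality. This gives (A) and (B) for the original graph with factors $257\delta$ and $9\delta$, both less than $\varepsilon$.

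**The sketch.** Let $y_1<\dots<y_s$ be the distinct sample values, so $s=O(L)$, and let $y_0=0$. For each $\ell$ store

$$
y_\ell,\qquad b_\ell=h\cdot\#\{i:Y_i\ge y_\ell\},\qquad A_\ell=\sum_{m=1}^{\ell}(y_m-y_{m-1})\,b_m .
$$

We have $n=b_1>\dots>b_s$, and $\hat c_j=b_\ell$ for $y_{\ell-1}\le j<y_\ell$. Therefore

$$\widehat{\mathrm{cost}}_k=A_\ell-k\,y_\ell,\qquad\text{where $\ell$ is the last index with $b_\ell\ge k$.}$$

Binary search finds this index in $O(\log L)$ time. The sum over all $k$ consists of at most $s$ arithmetic progressions and takes $O(L)$ time.

**Time.** In each search, keep $S$ in a hash table. Keep the edges read so far in buckets by weight, with the $O(L)$ nonempty buckets in a balanced search tree. To select an edge, extract lightest edges until one leaves $S$. Each entry read is inserted once and extracted at most once, so the searches take $O(Q\log L)$ expected time. Building the sketch from the samples takes $O(r\log L)$ time. This proves Theorem 1. ∎

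## 4. Similarity graphs

When the weights are similarities, let $\sigma_k$ be the sum of the $n-k$ largest weights of a maximum spanning tree, and let $\sigma(G)=\sum_k\sigma_k$. For $W\le n$, [PSX] obtain $\ell_1$ error $\varepsilon\sigma(G)$ in time $\tilde O(dW/\varepsilon^3)$, using a second component estimator and a new grid. They also give an $\Omega(dW/\varepsilon^2)$ lower bound for $W>10$ and $\sqrt{W/(40n)}<\varepsilon<1/2$. Our estimator covers this case too.

**Theorem 4.** Let $0<\varepsilon<1$ and $Q'=dW\varepsilon^{-2}\log(W/\varepsilon)$. With $O(Q')$ expected queries and $O(Q'\log L)$ expected time, one can build a sketch with the size and evaluation times of Theorem 1 such that, with probability at least $3/4$,

$$\max_k|\hat\sigma_k-\sigma_k|\le\varepsilon\,\sigma(G)/n .$$

In particular, $\sum_k|\hat\sigma_k-\sigma_k|\le\varepsilon\,\sigma(G)$.

*Proof.* Run the estimator on the reflected weights $W+1-w$, now with $r=\lceil W/\delta^2\rceil$ and $h=n/r$. Let $c_j$, $M$, $e_j$ and $\mathrm{cost}_k$ refer to the reflected graph. Then $\sigma_k=(W+1)(n-k)-\mathrm{cost}_k$. Define $\hat\sigma_k$ from $\widehat{\mathrm{cost}}_k$ by the same formula, so that $|\hat\sigma_k-\sigma_k|\le\sum_{j<M}e_j$ for all $k$.

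Lemma 3 holds for every $r$. An indicator with mean $p$ has variance at most $1-p$, so

$$\operatorname{Var}\hat c_j\le h\,(n-\mathbb E\,\hat c_j)\le h\,(n-c_j+h).$$

Adding the squared bias and using $h\le\delta^2n/W$ gives

$$\mathbb E\,e_j^2\le h\,(n-c_j+2h)\le\delta^2\,(n-c_j+n/W)^2 .$$

Now $n-c_j$ counts the tree edges of reflected weight at most $j$. An edge of similarity $w$ is counted for at most $w-1$ thresholds $j<M$. Hence

$$
\mathbb E\sum_{j<M}e_j\le\delta\sum_{j<M}\bigl(n-c_j+n/W\bigr)\le\delta\bigl(\sigma_1-(n-1)+n\bigr)\le2\delta\sigma_1 .
$$

By Markov's inequality, $\max_k|\hat\sigma_k-\sigma_k|\le8\delta\sigma_1$ with probability at least $3/4$.

Rounding the similarities as in Step 4, before reflecting them, gives the stated size and time bounds and raises the error to at most $9\delta\sigma_1$. Finally, $\sigma_k\ge\frac{n-k}{n-1}\sigma_1$ because $\sigma_k$ sums the largest weights. So $\sigma(G)\ge n\sigma_1/2$, and $9\delta\sigma_1\le18\delta\,\sigma(G)/n\le\varepsilon\,\sigma(G)/n$. ∎

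The lower bounds and the metric-space results of [PSX] are separate theorems and are not reproved here.
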